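\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Interpolating estimates on arbitrary domains]{Interpolating estimates for the oscillation of functions on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnanini and Poggesi bounded the oscillation of a function by two Lebesgue norms of its gradient, on domains with a cone condition. We determine all the bounded domains on which these estimates hold, for all exponents. For the multiplicative estimate we also find the best constant, up to a factor independent of the domain. The criterion counts Whitney cubes along random chains.

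On finitely connected plane domains, and on all domains with the separation property, the multiplicative estimate holds exactly when any two Whitney cubes are joined by a chain with boundedly many cubes of each size. No exponent-free criterion exists in general: different pairs of exponents give different classes of domains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om$ is a bounded connected open subset of $\RR^N$, $N\ge2$. We write $s'$ for the conjugate of an exponent $s$, $\|\cdot\|_{s,\Om}$ for the $L^s$-norm in the measure $dx/|\Om|$, and $\osc_\Om f=\sup_\Om f-\inf_\Om f$. For $N<q\le\infty$ and $f\in W^{1,q}(\Om)$, consider the inequalities
\begin{align}
\osc_\Om f&\le C\,|\Om|^{1/N}\,\|\na f\|_{p,\Om}^{\alpha}\,\|\na f\|_{q,\Om}^{1-\alpha}\qquad(1\le p<N),\label{power}\\
\osc_\Om f&\le C\,|\Om|^{1/N}\,\|\na f\|_{N,\Om}\,\log^\beta\bigl(e\,\|\na f\|_{q,\Om}/\|\na f\|_{N,\Om}\bigr),\label{log}
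\end{align}
where $\alpha$ is given by $\alpha/p+(1-\alpha)/q=1/N$. Let $C_{p,q}(\Om)\in(0,\infty]$ be the best constant in \eqref{power}.

Magnanini and Poggesi \cite[Theorem 2.7]{MP} established \eqref{power}, and \eqref{log} with $\beta=1$, under a uniform interior cone condition. They applied these bounds to the stability of Serrin's problem and of the Soap Bubble Theorem; for the latter, optimal rates are now known \cite{GP}. Our subject is the inequalities themselves, and we ask on which domains they are true.

Theorem \ref{thm:main} answers this question with no assumption on $\Om$. A \emph{chain} is a finite sequence of distinct Whitney cubes of $\Om$, each touching the next. A \emph{random chain} from a cube $A$ to a cube $B$ is a finitely supported probability $\PP$ on the chains from $A$ to $B$. Let $\PP(Q)$ be the probability that the chain contains $Q$, and let $\ell(Q)$ be the side of $Q$. When $\PP(Q)>0$, we give $Q$ the \emph{effective side}
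$$
\lambda(Q)=\ell(Q)\,\PP(Q)^{-1/(N-1)}.
$$
For $1\le p\le N<q\le\infty$ and $\rho>0$, we count the cubes whose effective side is near $\rho$:
$$
K(\PP,\rho)=\sum_{\lambda(Q)\le\rho}\PP(Q)^{N'}\Bigl(\frac{\lambda(Q)}{\rho}\Bigr)^{\frac{q-N}{q-1}}+\sum_{\lambda(Q)>\rho}\PP(Q)^{N'}\Bigl(\frac{\rho}{\lambda(Q)}\Bigr)^{\frac{N-p}{p-1}}.
$$
Here $(q-N)/(q-1)$ means $1$ if $q=\infty$, and the second sum is omitted if $p=1$. Set
$$
K_{p,q}(\rho)=1+\sup_{A,B}\,\inf_{\PP}K(\PP,\rho).
$$
We prove that, for $p<N$ and up to factors depending only on $N,p,q$,
\begin{equation}\label{main}
C_{p,q}(\Om)\simeq\sup_{\rho>0}K_{p,q}(\rho)^{1/N'}.
\end{equation}
We also prove that, for $\beta\ge1/N'$, \eqref{log} holds if and only if $K_{N,q}(\rho)$ grows at most like $\log^{\beta N'}(1/\rho)$ as $\rho\to0$. For $\beta<1/N'$ it never holds. When $(p,q)=(1,\infty)$, Theorem \ref{thm:barrier} gives the exact value of the best constant.

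In Section \ref{sec:single} we use only one chain for each pair of cubes. Let $\kappa(\Om)\in[1,\infty]$ be the least number such that any two Whitney cubes are joined by a chain with at most $\kappa(\Om)$ cubes of each size. If $\kappa(\Om)<\infty$, then \eqref{power} holds, and so does \eqref{log} with $\beta=1/N'$. This contains the estimates of \cite{MP}, with the optimal logarithm and the optimal dependence on the volume. Conversely, under the separation property of Buckley and Koskela,
$$
C_{p,q}(\Om)\simeq\kappa(\Om)^{1/N'}\quad\text{for all }1\le p<N<q\le\infty.
$$
One would like such an exponent-free description for every domain. Theorem \ref{thm:classes} shows that there is none: the classes $\{\Om:C_{p,q}(\Om)<\infty\}$ are pairwise distinct.

We now compare with earlier work. The exponent $1/N'$ goes back to Brezis and Wainger \cite{BW}. On John domains, \eqref{power} and \eqref{log} with this exponent follow from known Riesz potential or symmetrization estimates (see \cite{HK,CP,Ma}), and we claim no novelty there. Interpolation inequalities involving a norm of $f$ itself are studied on extension domains in \cite{FKM}. The closest characterizations are due to Buckley and Koskela. Under separation or slice assumptions, they described the domains for the Sobolev--Poincar\'e inequality, which are the John domains \cite{BK1}, and those for the Trudinger and H\"older imbeddings \cite{BK2}. The class we find for \eqref{power} is strictly larger than that of John domains, and includes domains on which the Poincar\'e inequality fails in $L^s$ for every $s\le N$.

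Three ideas are borrowed. The passage to probabilities on chains is a form of the duality between modulus and measures on curves \cite{Fu,ADS}. The use of separating balls comes from \cite{BK1}. The products of Cantor sets in Section \ref{sec:q} are modelled on removable sets of Koskela, Rajala and Zhang \cite{KRZ}.

\section{Interpolating estimates without assumptions on the domain}

\subsection{Notations}
We denote by $c$ positive constants that depend only on $N,p,q,\beta$, unless otherwise stated. The norm $\|\cdot\|_s$ refers to Lebesgue measure on $\Om$, $D_s=\|\na f\|_s$, and $f_E$ is the mean of $f$ on $E$. We always use continuous representatives. By truncation, \eqref{power} and \eqref{log} extend from $W^{1,q}(\Om)$ to all $f\in W^{1,q}_{\rm loc}(\Om)$ with $D_q<\infty$. Set
$$
\Theta(g)=\|g\|_p^\alpha\|g\|_q^{1-\alpha},\qquad T_r(g)=r^{1-N/p}\|g\|_p+r^{1-N/q}\|g\|_q\quad(r>0).
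$$
Then \eqref{power} reads $\osc_\Om f\le C\,\Theta(\na f)$. For $p<N$ we have $\Theta\le T_r$ for all $r$, and $T_r=2\Theta$ when the two summands of $T_r$ are equal. By H\"older's inequality,
\begin{equation}\label{mono}
C_{p_2,q_2}(\Om)\le C_{p_1,q_1}(\Om)\quad\text{if }p_2\le p_1\text{ and }q_2\ge q_1.
\end{equation}

We fix a Whitney decomposition of $\Om$ into closed cubes of sides $2^{-k}|\Om|^{1/N}$, $k\ge1$, so that a dilation always allows us to take $|\Om|=1$. We use the following facts from \cite[Chapter VI, \S1]{St}. Each cube satisfies $\diam Q\le\dist(Q,\partial\Om)\le4\diam Q$, and the sides of touching cubes differ by a factor of at most $4$. The concentric cubes $Q^*=\frac98Q$ lie in $\Om$, have bounded overlap, and meet only cubes that touch $Q$. There is a smooth partition of unity $\{\varphi_Q\}$ with $\varphi_Q$ supported in $Q^*$, $|\na\varphi_Q|\le c/\ell(Q)$, and $\varphi_Q=1$ at the center $x_Q$ of $Q$.

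A \emph{step function} is a function that is constant inside each Whitney cube. The \emph{density} of a random chain is the step function
$$
w_\PP=\sum_Q\PP(Q)\,\ell(Q)^{1-N}\chi_Q .
$$
We regard a single chain as a random chain of full probability. Let $\Phi(t)=t^{p'}$ for $0\le t<1$ (that is, $0$ if $p=1$) and $\Phi(t)=t^{q'}$ for $t\ge1$. Since $w_\PP=\lambda(Q)^{1-N}$ on $Q$ and $|Q|=\lambda(Q)^N\PP(Q)^{N'}$, we have
\begin{equation}\label{modular}
K(\PP,\rho)=\rho^{-N}\int_\Om\Phi(\rho^{N-1}w_\PP)\,dx.
\end{equation}

\subsection{Pointwise estimates along chains}

\begin{lem}\label{lem:point}
Let $\PP$ be a random chain from $A$ to $B$, and let $x\in A$, $y\in B$. For $f\in W^{1,q}(\Om)$,
$$
|f(x)-f(y)|\le c\int_\Om w_\PP\,g\,dz+c\int_A\frac{|\na f(z)|}{|z-x|^{N-1}}\,dz+c\int_B\frac{|\na f(z)|}{|z-y|^{N-1}}\,dz,
$$
where $g$ is the step function equal to $g_Q=\fint_{Q^*}|\na f|$ on $Q$. Moreover, $\|g\|_s\le c\,D_s$ for all $s\in[1,\infty]$.
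\end{lem}

\begin{proof}
The last two integrals bound $|f(x)-f_A|$ and $|f(y)-f_B|$, by \cite[Lemma 7.16]{GT}. If $Q$ and $R$ touch, then $|Q^*\cap R^*|\ge c\,|Q|$, and Poincar\'e's inequality gives
$$
|f_Q-f_R|\le c\,\ell(Q)\,g_Q+c\,\ell(R)\,g_R .
$$
Summing along a chain and averaging, we get $|f_A-f_B|\le c\sum\PP(Q)\ell(Q)g_Q=c\int w_\PP\,g$. The bound on $\|g\|_s$ follows from Jensen's inequality and the bounded overlap.
\end{proof}

The next two lemmas show that $K_{p,q}$ and the additive form of our inequalities control each other.

\begin{lem}\label{lem:upper}
Let $1\le p\le N$, $\rho>0$ and $K\ge K_{p,q}(\rho)$. If $p=N$, assume also that $\rho\le|\Om|^{1/N}$ and $K\ge\log(e|\Om|^{1/N}/\rho)$. Then
$$
\osc_\Om f\le c\,K^{1/N'}\,T_r(\na f),\quad\text{where } r=K^{1/N}\rho .
$$
\end{lem}

\begin{proof}
Suppose that $w\ge0$ and $\int\Phi(\rho^{N-1}w)\le cK\rho^N=c\,r^N$. Split $w=w_1+w_2$, where $w_1$ is the part of $w$ on $\{w<\rho^{1-N}\}$. Then
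$$
\|w_1\|_{p'}\le c\,\rho^{1-N}r^{N/p'}=cK^{1/N'}r^{1-N/p},\qquad \|w_2\|_{q'}\le cK^{1/N'}r^{1-N/q}.
$$
Hence $\int w\,g\le cK^{1/N'}T_r(g)$ for every $g\ge0$.

By \eqref{modular}, this applies to the density of a suitable random chain from $A$ to $B$. It also applies to $w=|z-x|^{1-N}\chi_A$. Indeed, polar coordinates bound $\rho^{-N}\int\Phi(\rho^{N-1}w)$ by $c$ if $p<N$, and by $c\log(e|\Om|^{1/N}/\rho)$ if $p=N$. The same holds at $y$, and Lemma \ref{lem:point} concludes the proof.
\end{proof}

\begin{lem}\label{lem:lower}
Let $1\le p\le N$, $r>0$ and $M\ge1$. Suppose that $\osc_\Om f\le M\,T_r(\na f)$ for all $f\in W^{1,q}(\Om)$. Then there is $c_0\ge1$, depending only on $N$, such that
$$
K_{p,q}(\rho)\le c\,M^{N'}\quad\text{for }\rho=r\,(2c_0M)^{-1/(N-1)}.
$$
\end{lem}

\begin{proof}
Fix cubes $A$ and $B$. Let $h\ge0$ be a step function in $L^q(\Om)$, with value $h_Q$ on $Q$. Define $u(Q)$ as the infimum of $\sum_R h_R\,\ell(R)$ over the chains from $A$ to $Q$, and put $f=\sum u(Q)\varphi_Q$. For touching cubes,
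$$
|u(Q)-u(R)|\le h_Q\,\ell(Q)+h_R\,\ell(R).
$$
Thus, on $Q$, $|\na f|$ is at most $c\max h_R$, the maximum being over the cubes touching $Q$, itself included. Hence $\|\na f\|_s\le c\|h\|_s$ for all $s$, with $c$ depending only on $N$. Also, $f(x_B)-f(x_A)=u(B)-h_A\ell(A)$. We have $h_A\ell(A)\le T_r(h)$, as one sees by using $\|h\|_q$ if $\ell(A)\le r$ and $\|h\|_p$ otherwise. Therefore, with $M_1=c_0M$,
\begin{equation}\label{short}
u(B)\le\tfrac12M_1\,T_r(h).
\end{equation}

Let $X$ be the vector space of step functions supported in finitely many cubes. The densities of random chains from $A$ to $B$ form a convex subset of $X$. We claim that it meets the convex absorbing set
$$
\mathcal B=\bigl\{v_1+v_2:\ v_i\in X,\ \|v_1\|_{p'}<M_1r^{1-N/p},\ \|v_2\|_{q'}<M_1r^{1-N/q}\bigr\}.
$$
If not, the Hahn--Banach theorem gives a linear functional on $X$ that is at most $1$ on $\mathcal B$ and at least $1$ on all the densities. Every linear functional on $X$ has the form $v\mapsto\int hv$ for a step function $h$. The first property gives $M_1T_r(h)\le1$. The second gives $\sum|h_R|\,\ell(R)\ge1$ along every chain from $A$ to $B$. This contradicts \eqref{short} for $|h|$.

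So $w_\PP=v_1+v_2\in\mathcal B$ for some $\PP$. Since $\Phi$ is nondecreasing,
$$
\Phi(\rho^{N-1}w_\PP)\le\Phi(2\rho^{N-1}|v_1|)+\Phi(2\rho^{N-1}|v_2|).
$$
Now $2M_1\rho^{N-1}=r^{N-1}$ and $\Phi(t)\le\min(t^{p'},t^{q'})$, so each term on the right has integral at most $r^N$. (If $p=1$, the first term vanishes, because $2\rho^{N-1}|v_1|<1$.) By \eqref{modular}, $K(\PP,\rho)\le2(r/\rho)^N=2(2M_1)^{N'}$.
\end{proof}

\subsection{Characterization of the admissible domains}

\begin{thm}\label{thm:main}
Let $\Om\subset\RR^N$ be any bounded domain and let $N<q\le\infty$.
\begin{enumerate}[(i)]
\item If $1\le p<N$, there is $c=c(N,p,q)$ such that
$$
c^{-1}\sup_{\rho>0}K_{p,q}(\rho)^{1/N'}\le C_{p,q}(\Om)\le c\,\sup_{\rho>0}K_{p,q}(\rho)^{1/N'}.
$$
\item If $\beta\ge1/N'$, then \eqref{log} holds for some $C$ if and only if there is $C_1$ such that
$$
K_{N,q}(\rho)\le C_1\log^{\beta N'}\bigl(e|\Om|^{1/N}/\rho\bigr)\quad\text{for }0<\rho\le|\Om|^{1/N}.
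$$
If $0\le\beta<1/N'$, then \eqref{log} is false.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Lemma \ref{lem:upper} with $K=\sup_\rho K_{p,q}(\rho)$, choosing $\rho$ so that $T_r(\na f)=2\Theta(\na f)$. This gives the upper bound. Conversely, Lemma \ref{lem:lower} applies for every $r$ with $M=\max(1,C_{p,q}(\Om))$. We have $M\le c\,C_{p,q}(\Om)$, by testing \eqref{power} with $(t-|x-x_0|)_+$ for $x_0\in\Om$ and small $t$.

(ii) Take $|\Om|=1$. Assume the bound on $K_{N,q}$, with $C_1\ge1$. Use Lemma \ref{lem:upper} with $K=C_1\log^{\beta N'}(e/\rho)$. Then $r\le c\,C_1^{1/N}\rho^{1/2}$, and the choice $\rho^{(1-N/q)/2}=D_N/D_q\le1$ gives \eqref{log}.

Next, assume \eqref{log}. Let $0<r\le1$ and $Y=r^{1-N/q}D_q/D_N$. Then
$$
\log^\beta(eD_q/D_N)\le\bigl[\log(e/r)+\log(1+Y)\bigr]^\beta\le c\,(1+Y)\log^\beta(e/r).
$$
Hence, with $p=N$ in the definition of $T_r$,
\begin{equation}\label{additive}
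\osc_\Om f\le c\,C\log^\beta(e/r)\,T_r(\na f).
\end{equation}
Lemma \ref{lem:lower} gives $K_{N,q}(\rho)\le C_1\log^{\beta N'}(e/r)$ for some $\rho\le r$. Since $K_{N,q}$ is nonincreasing, $K_{N,q}(r)$ obeys the same bound.

Finally, let $B_t(x_0)\Subset\Om$ and $f=\min\{k,\log_+(t/|x-x_0|)\}$. Then $\osc_\Om f=k$, $D_N=ck^{1/N}$ and $D_q=O(e^k)$. Letting $k\to\infty$ in \eqref{log} forces $\beta\ge1/N'$.
\end{proof}

\subsection{The exact constant for $p=1$ and $q=\infty$}
For a Borel set $E\subset\Om$, let $d_E(x,y)$ be the infimum of $\int_\gamma\chi_E\,ds$ over the rectifiable curves $\gamma$ that join $x$ to $y$ in $\Om$. The function $d_E(x,\cdot)$ is locally $1$-Lipschitz. Differentiating it along almost every line parallel to a coordinate axis, we find that
\begin{equation}\label{dE}
|\na d_E(x,\cdot)|\le\chi_E\quad\text{a.e. in }\Om.
\end{equation}

\begin{thm}\label{thm:barrier}
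For every bounded domain,
$$
C_{1,\infty}(\Om)=\sup\bigl\{|E|^{-1/N}d_E(x,y):\ x,y\in\Om,\ E\subset\Om\text{ Borel},\ |E|>0\bigr\}.
$$
\end{thm}

\begin{proof}
Call the supremum $S$. By \eqref{dE}, $S\le C_{1,\infty}(\Om)$.

Conversely, let $D_\infty=1$ and $\omega=f(y)-f(x)>0$. For $0<\eta<\omega/2$, put
$$
g_\eta(z)=\frac2\eta\,\sup\bigl\{|f(z')-f(z)|:\ d_\Om(z,z')<\eta/2\bigr\}\le1.
$$
For $0\le t<\eta$, put $E_t=\{z\in\Om:\dist(f(z),t+\eta\mathbb Z)\le\eta\,g_\eta(z)/2\}$. The mean of $|E_t|$ over $t$ is $\int_\Om g_\eta$, so some $t$ satisfies $|E_t|\le\int_\Om g_\eta$.

Let $\gamma$ join $x$ to $y$, with arc length parameter. It crosses every level in $t+\eta\mathbb Z$ between $f(x)+\eta/2$ and $f(y)-\eta/2$, and there are at least $\omega/\eta-2$ of these. For each one, take the open parameter interval of length $\eta$ centered at a crossing time. Since $f\circ\gamma$ is $1$-Lipschitz, these intervals are disjoint and lie in the domain of $\gamma$. By the definition of $g_\eta$, $\gamma$ maps them into $E_t$. Therefore
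$$
\omega-2\eta\le d_{E_t}(x,y)\le S\Bigl(\int_\Om g_\eta\Bigr)^{1/N}.
$$
As $\eta\to0$, $g_\eta\to|\na f|$ a.e.\ by Rademacher's theorem. Thus $\omega\le S\,D_1^{1/N}$.
\end{proof}

\section{Application to domains with the cone or the separation property}\label{sec:single}

\subsection{Bounds in terms of $\kappa(\Om)$}

\begin{thm}\label{thm:kappa}
Let $\kappa=\kappa(\Om)<\infty$ and $N<q\le\infty$. For $f\in W^{1,q}(\Om)$,
$$
\osc_\Om f\le c\,\kappa^{1/N'}|\Om|^{1/N}
\begin{cases}
\|\na f\|_{q,\Om},\\
\|\na f\|_{N,\Om}\log^{1/N'}\bigl(e\|\na f\|_{q,\Om}/\|\na f\|_{N,\Om}\bigr),\\
\|\na f\|_{p,\Om}^\alpha\|\na f\|_{q,\Om}^{1-\alpha}\qquad(1\le p<N).
\end{cases}
$$
\end{thm}

\begin{proof}
Take $|\Om|=1$. The density $w$ of a chain with at most $\kappa$ cubes of each size satisfies $|\{w>t\}|\le c\,\kappa\,t^{-N'}$. So do the two Riesz kernels in Lemma \ref{lem:point}. For each of these three weights and any $g\ge0$, the Hardy--Littlewood inequality gives
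$$
\int_\Om w\,g\le c\,\kappa^{1/N'}\int_0^1g^*(t)\,t^{-1/N'}dt,
$$
where $g^*$ is the decreasing rearrangement. By H\"older's inequality, the integral over $(0,\tau)$ is at most $c\,\tau^{1/N-1/q}\|g\|_q$. The integral over $(\tau,1)$ is at most $\|g\|_N\log^{1/N'}(1/\tau)$, and also at most $c\,\tau^{1/N-1/p}\|g\|_p$ if $p<N$. Insert these bounds in Lemma \ref{lem:point}. Choose $\tau=1$ for the first estimate, and $\tau^{1/p-1/q}=D_p/D_q$ for the others, with $p=N$ in the second.
\end{proof}

Let $\delta=\dist(\cdot,\partial\Om)$. Suppose that a curve starting at $x$ satisfies
\begin{equation}\label{carrot}
|z-x|\le J\,\delta(z)\quad\text{at each of its points }z.
\end{equation}
The Whitney cubes of side $\ell$ that it meets lie within distance $c(1+J)\ell$ of $x$, so their number is at most $c(1+J)^N$. Moreover, the cubes meeting a curve contain a chain between the cubes of its endpoints. In particular, $\kappa(\Om)<\infty$ for John domains.

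\begin{cor}\label{cor:cone}
Suppose that each point of $\Om$ is the vertex of a cone of height $a$ and opening $\theta\in(0,\pi/2]$ contained in $\Om$. Then $\kappa(\Om)\le c(N,\theta)\,|\Om|/a^N$. Hence Theorem \ref{thm:kappa} holds with the factor $c\,|\Om|/a^{N-1}$ in place of $c\,\kappa^{1/N'}|\Om|^{1/N}$, where $c$ now depends also on $\theta$.
\end{cor}

\begin{proof}
For a Whitney cube $Q$, consider the first half of the axis of the cone at $x_Q$. It satisfies \eqref{carrot} with $J=1/\sin\theta$, and it ends in a cube $Q^+$ of side at least $ca$. Thus $Q$ is joined to $Q^+$ by a chain with at most $c$ cubes of each size.

There are at most $m=c\,|\Om|/a^N$ different cubes $Q^+$. Declare $Q^+$ and $R^+$ adjacent whenever $Q$ and $R$ touch. The resulting graph is connected, because $\Om$ is. So any two Whitney cubes are linked by a concatenation of at most $2m$ of the above chains, from which we delete the loops.
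\end{proof}

\begin{rem}
The factor $|\Om|/a^{N-1}$ is optimal. For $\Om=(0,L)\times(0,1)^{N-1}$, $L\ge1$, and $f=x_1$, the cone parameters are fixed, all normalized norms of $\na f$ equal $1$, and $\osc_\Om f=|\Om|$. This example also shows that, for $p>1$, the factor $|\Om|^{1/p}$ stated in the arXiv version of \cite[Theorems 2.4 and 2.7]{MP} has to be enlarged.
\end{rem}

\subsection{Necessity under the separation property}
We say that $\Om$ has the \emph{separation property} if there are $x_0\in\Om$ and $\Lambda\ge1$ for which the following holds. Each $x\in\Om$ is joined to $x_0$ by a curve $\gamma_x$ such that, for every $z\in\gamma_x$, all curves from $x$ to $x_0$ in $\Om$ meet the closed ball of center $z$ and radius $\Lambda\delta(z)$.

This is implied by the property of the same name in \cite{BK1}. By that paper, it holds for finitely connected plane domains, and for quasiconformal images of uniform domains in any dimension.

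\begin{thm}\label{thm:sep}
Let $\Om$ have the separation property and let $N<q\le\infty$.
\begin{enumerate}[(i)]
\item If $1\le p<N$, then $c^{-1}\kappa(\Om)^{1/N'}\le C_{p,q}(\Om)\le c\,\kappa(\Om)^{1/N'}$, with $c=c(N,p,q,\Lambda)$.
\item If $\beta\ge1/N'$, then \eqref{log} holds if and only if there is $C_1$ such that any two Whitney cubes are joined by a chain that has, for every $k\ge1$, at most $C_1k^{\beta N'}$ cubes of side at least $2^{-k}|\Om|^{1/N}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $|\Om|=1$, and let $c$ depend also on $\Lambda$. The upper bound in (i) is Theorem \ref{thm:kappa}. For a chain as in (ii),
$$
K(\PP,\rho)\le c\,C_1\log^{\beta N'}(e/\rho)+C_1\sum_{2^{-k}\le\rho}k^{\beta N'}\bigl(2^{-k}/\rho\bigr)^{\frac{q-N}{q-1}}\le c\,C_1\log^{\beta N'}(e/\rho),
$$
so Theorem \ref{thm:main} gives \eqref{log}.

For the converses, it suffices to join each cube $A$ to a fixed cube containing $x_0$. Let $x=x_A$, and take such a chain among the cubes meeting $\gamma_x$. For $Q$ in this chain, put $r_Q=(5\Lambda+1)\sqrt N\,\ell(Q)$ and $E_Q=\Om\cap B_{2r_Q}(x_Q)$. Every curve from $x$ to $x_0$ meets the closure of $B_{r_Q}(x_Q)$.

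Call $Q$ \emph{good} if $x\notin E_Q$. All but $c$ cubes of each size are good, and a good cube satisfies $d_{E_Q}(x,x_0)\ge r_Q$. Given a family $\mathcal F$ of $n\ge1$ good cubes, define
$$
f=\sum_{Q\in\mathcal F}\min\{1,\,d_{E_Q}(x,\cdot)/r_Q\},
$$
so that $\osc_\Om f=n$. A point belongs to at most $c$ sets $E_Q$ with a given $\ell(Q)$. By \eqref{dE} and the sum of a geometric series,
$$
|\na f|\le c\max_{Q\in\mathcal F}\ell(Q)^{-1}\chi_{E_Q}\quad\text{a.e.}
$$

Let $\mathcal F$ consist of the good cubes of one size. Then $\Theta(\na f)\le c\,n^{1/N}$, so $n\le c\,C_{p,q}(\Om)^{N'}$. Since $C_{p,q}(\Om)\ge c$, this proves (i).

Let instead $\mathcal F$ consist of the good cubes of side at least $2^{-k}$. Then $D_N\le c\,n^{1/N}$ and $D_q\le c\,2^k$. Using \eqref{additive} with $r^{1-N/q}=2^{-k}$, we get $n\le c\,Ck^\beta n^{1/N}$. The remaining cubes of these sizes number at most $ck\le ck^{\beta N'}$. This proves (ii).
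\end{proof}

\begin{rem}
Attach disjoint squares of side $2^{-j-1}$, $j\ge1$, to one side of the unit square, through windows of arbitrary lengths $\ve_j$. Any two points of this simply connected domain are joined by at most six segments, passing through centers of squares and of windows. Each segment satisfies \eqref{carrot} from one of its ends, with an absolute $J$. So $\kappa(\Om)$ is bounded independently of the $\ve_j$.

On the other hand, points have zero $2$-capacity in the plane. Hence, if the $\ve_j$ are small enough, the Poincar\'e inequality fails in $L^s$ for every $s\le2$. In particular, $\Om$ is then not a John domain.
\end{rem}

\section{The dependence on the exponents}

\begin{thm}\label{thm:classes}
Let $N\ge2$, and let $(p,q)$ range over $1\le p<N<q\le\infty$.
\begin{enumerate}[(i)]
\item For every $p_0\in(1,N)$ there is a bounded domain on which \eqref{power} holds if and only if $p<p_0$.
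\item For every $q_0\in(N,\infty)$ there is a bounded domain on which \eqref{power} holds if $q>q_0$ and fails if $q<q_0$.
\end{enumerate}
Consequently, \eqref{power} for $(p_1,q_1)$ implies \eqref{power} for $(p_2,q_2)$ on all bounded domains if and only if $p_2\le p_1$ and $q_2\ge q_1$.
\end{thm}

The last assertion follows from (i), (ii) and \eqref{mono}. In the proofs, for a nonconstant $f$, we write $\Theta_U=\Theta(\chi_U\na f)$. We also let $r$ be the number such that
\begin{equation}\label{scale}
r^{1-N/p}D_p=r^{1-N/q}D_q=\Theta(\na f)=:\Theta.
\end{equation}

\subsection{A cube with perforated walls}
Let $L>0$, $M=2^m\ge4$ and $b=L/M$. Divide $(0,L)^N$ into $M^N$ cells of side $b$, and remove the walls $\{x_1=ib\}$, $0<i<M$. In each wall, reopen the \emph{door} $\{ib\}\times(0,b)^{N-1}$. At the center of every other cell face on that wall, open a round \emph{hole} of any radius in $(0,b/4]$. We call the resulting domain $G$ a \emph{block}. It contains the \emph{corridor} $(0,L)\times(0,b)^{N-1}$.

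\begin{lem}\label{lem:block}
Every block satisfies $C_{p,q}(G)\le c(N,p,q)$.
\end{lem}

\begin{proof}
On each cell $Z$ we have $\osc_Zf\le c\,\Theta_Z$, by Theorem \ref{thm:kappa}. If $U$ is a union of cells, H\"older's inequality gives $\sum_{Z\subset U}\Theta_Z^N\le\Theta_U^N$.

Let $U$ be a box made of cells, with length $t$ in the direction $x_1$ and length $s\ge t$ in the other directions. The walls cut $U$ into convex slabs $S_i$. Two cells facing each other across a wall have a common boundary point in $G$, at which $f$ is continuous. Averaging over the $(s/b)^{N-1}$ pairs of facing cells of each wall, we obtain
$$
\sum_i|f_{S_i}-f_{S_{i+1}}|\le c\Bigl(\frac bs\Bigr)^{N-1}\sum_{Z\subset U}\Theta_Z\le c\Bigl(\frac bs\Bigr)^{N-1}\Bigl(\frac{ts^{N-1}}{b^N}\Bigr)^{1/N'}\Theta_U=c\Bigl(\frac ts\Bigr)^{1/N'}\Theta_U .
$$
Together with Poincar\'e's inequality in each slab, this gives
\begin{equation}\label{box}
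\fint_U|f-f_U|\le c\,(t/s)^{1/N'}\Theta_U+c\,s\fint_U|\na f|.
\end{equation}

Put $r_1=\max(r,b)$, $\ve=\min\{1,(N/p-1)/2\}$ and $t_k=2^kb$ for $0\le k\le m$. Let $s_k$ be the largest number of the form $2^jb$ that does not exceed
$$
\min\bigl\{L,\ t_k\max(1,t_k/r_1)^\ve\bigr\}.
$$
Given a cell $U_0$, let $U_k$ be the dyadic box with lengths $t_k$ and $s_k$ that contains it. These boxes increase to the whole cube, and $|U_{k+1}|\le c\,|U_k|$. Hence, for $x\in U_0$,
$$
|f(x)-f_G|\le c\,\Theta+c\sum_{k=0}^m\fint_{U_k}|f-f_{U_k}|.
$$

If $t_k\le r$, then $s_k=t_k$, and the right-hand side of \eqref{box} is at most
$$
c\,t_k^{1-N/q}D_q=c\,(t_k/r)^{1-N/q}\,\Theta .
$$
If $t_k>r$, then $t_k\ge r_1$, and we have
$$
\frac{t_k}{s_k}\le\frac{2t_k}{L}+2\Bigl(\frac{r_1}{t_k}\Bigr)^\ve,\qquad s_k\fint_{U_k}|\na f|\le s_k\,t_k^{-N/p}D_p\le\Bigl(\frac{t_k}r\Bigr)^{\ve+1-N/p}\Theta .
$$
The resulting geometric series have bounded sums, so $|f(x)-f_G|\le c\,\Theta$.
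\end{proof}

\subsection{A threshold in $p$}

\begin{proof}[Proof of Theorem \ref{thm:classes} (i)]
Put $\nu=(N-1)/(N-p)$ and $\nu_0=(N-1)/(N-p_0)>1$. For $n\ge1$, the $n$-th \emph{group} consists of $n$ blocks, with
$$
M=2^{2^i}\quad(i=n,n-1,\dots,1),\qquad L=\ve_nM^{\nu_0},
$$
and with holes of radius $\eta=\ve_n/M\le b/4$. We choose $\ve_n>0$ inductively, so that all blocks of group $n+1$ have $L\le\ve_n/2$.

List all the blocks in this order as $G_1,G_2,\dots$. Then $L_{j+1}\le L_j/2$ and $b_{j+1}\le b_j$. Translate $G_j$ along the $x_1$-axis so that it lies between $x_1=a_j$ and $x_1=a_{j+1}=a_j+L_j$. Let $\Om$ be the union of the blocks and of the doors $\{a_{j+1}\}\times(0,b_{j+1})^{N-1}$. Constants may now depend on $p_0$.

\smallskip
\emph{The case $p<p_0$.} For $G_j$ in group $n$, put
$$
\tau_j=L_jM_j^{-\nu}=\ve_nM_j^{\nu_0-\nu}\in[\ve_n,b_j].
$$
The ratios $\tau_{j+1}/\tau_j$ are bounded by a constant smaller than $1$. Let $A_j$ and $A_j'$ be the first and last cells of the corridor of $G_j$. Poincar\'e's inequality along the corridor, followed by H\"older's inequality, gives
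$$
|f_{A_j}-f_{A_j'}|\le c\,b_j^{1-N}(L_jb_j^{N-1})^{1/p'}D_p=c\,\tau_j^{1-N/p}D_p .
$$
Passing from $A_j'$ to $A_{j+1}$ through cubes that shrink geometrically to the door between them, we also get
$$
|f_{A_j'}-f_{A_{j+1}}|\le c\,b_{j+1}^{1-N/p}D_p\le c\,\tau_{j+1}^{1-N/p}D_p .
$$

With $r$ as in \eqref{scale}, we divide the blocks into three consecutive families.

The first family consists of the blocks with $\tau_j\ge r$. Their means $f_{A_j}$ differ from each other by at most $c\sum_{\tau_j\ge r}\tau_j^{1-N/p}D_p\le c\,\Theta$. By Lemma \ref{lem:block}, the oscillation of $f$ on their union is at most $c\,\Theta$.

The second family consists of the blocks with $\tau_j<r<L_j$. They all belong to one group $n$, and their indices $i$ satisfy
$$
(\nu_0-\nu)\,2^i<\log_2(r/\ve_n)<\nu_0\,2^i .
$$
So there are at most $c$ of them, and each contributes at most $c\,\Theta$.

The third family consists of the blocks with $L_j\le r$. For these, $\osc_{G_j}f\le c\,\Theta_{G_j}\le c\,L_j^{1-N/q}D_q$, and the sum of these bounds is at most $c\,\Theta$.

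Since consecutive blocks share a door, $\osc_\Om f\le c\,\Theta$.

\smallskip
\emph{The case $p\ge p_0$.} By \eqref{mono}, it is enough to show that $C_{p_0,\infty}(\Om)=\infty$. Consider a wall $W\subset\{x_1=\xi\}$ inside a block of group $n$. Let $H$ be the union of its holes and $O$ its door. Define $\phi_W=0$ for $x_1\le\xi$, and
$$
\phi_W(x)=\min\{1,\ \dist(x,H)/\eta,\ \dist(x,O)/b\}\quad\text{for }x_1>\xi.
$$
This function is locally Lipschitz in $\Om$ and equals $1$ for $x_1\ge\xi+b$. Let $f$ be the sum of the functions $\phi_W/M$ over all these walls, each with the parameters of its own block. Then $\osc_\Om f\ge3n/4$.

In a block of group $n$, we have $|\na f|\le1/(M\eta)=1/\ve_n$ on a set of measure at most $cM^N\eta^N=c\,\ve_n^N$ near the holes. We have $|\na f|\le1/L\le1/\ve_n$ on a set of measure at most $cMb^N$ near the doors. Elsewhere $\na f=0$. Since $\nu_0(N-p_0)=N-1$, each of these blocks contributes at most
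$$
c\,\ve_n^{N-p_0}+c\,L^{N-p_0}M^{1-N}\le c\,\ve_n^{N-p_0}
$$
to $\int|\na f|^{p_0}$. Thus $D_{p_0}^{p_0/N}D_\infty^{1-p_0/N}\le c\,n^{1/N}$, and we let $n\to\infty$.
\end{proof}

\subsection{A threshold in $q$}\label{sec:q}

\begin{proof}[Proof of Theorem \ref{thm:classes} (ii)]
Put $d=(q_0-N)/(q_0-1)\in(0,1)$, so that $N-1=(1-d)(q_0-1)$. Let $S\subset[0,1]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $2^{-k/d}$. Let $S_n=3^{-n}(1+S)$ for $n\ge1$.

Fix a dense sequence $(z_i)_{i\ge1}$ in $J=(0,1)^{N-1}$. For each $n$, let $t_i=\eta_n2^{-i}$, with $\eta_n>0$ to be chosen, and let $F_n=J\setminus\bigcup_iB_{t_i}(z_i)$. This set is relatively closed and nowhere dense. Then
$$
\Om=(0,1)^N\setminus\bigcup_nS_n\times F_n
$$
is a domain with $|\Om|=1$. We write its points as $x=(x_1,x')$.

\smallskip
\emph{The case $q<q_0$.} Fix $n$. Let $u(x_1)$ be the Cantor function of $S_n$, rising from $0$ to $1$, and let $u_t(x_1)$ be its mean over $(x_1-t,x_1+t)$. Then $|u_t-u|+t|u_t'|\le c_nt^d$. The left-hand side vanishes outside the $t$-neighborhood of $S_n$, which has measure at most $c_nt^{1-d}$ for $t\le1$. Define
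$$
\zeta_i(x')=\min\bigl\{1,(2-|x'-z_i|/t_i)_+\bigr\},\qquad\psi_i=\zeta_i\prod_{j<i}(1-\zeta_j),
$$
so that $|\na\psi_i|\le2/t_i$, and put
$$
f=u+\sum_i\psi_i\,(u_{t_i}-u).
$$

Near a point with $x_1\notin S_n$, the sum is finite and $u$ is constant. For $x'\in B_{t_i}(z_i)$, we have $f=\sum_{j\le i}\psi_ju_{t_j}$. So $f$ is locally Lipschitz in $\Om$. Since $S_n$ is a null set,
$$
D_q\le c_n\sum_it_i^{d-1}\bigl(t_i^{1-d}\,t_i^{N-1}\bigr)^{1/q}=c_n\sum_it_i^{(1-d)(q_0-q)/q}.
$$
Fix a sequence $q_n\uparrow q_0$ in $(N,q_0)$. Choose $\eta_n$ so small that $f$ takes the values $0$ and $1$ in $\Om$ and $D_{q_n}\le1/n$. For $q<q_0$ and large $n$, we then have $\Theta(\na f)\le D_{q_n}\le1/n$. Hence \eqref{power} fails.

\smallskip
\emph{The case $q>q_0$.} By \eqref{mono} we may assume $q<\infty$. We show that every $f\in W^{1,q}(\Om)$ belongs to $W^{1,q}((0,1)^N)$. Then \eqref{power} follows from the same inequality on the cube. Almost every line parallel to one of the last $N-1$ axes misses the removed set. So only absolute continuity in $x_1$ needs a proof.

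Let $I$ be an interval of the $k$-th generation of $S_n$, of length $t$. Let $j_I(x')$ be the difference of the limits of $f(\cdot,x')$ at the two ends of $I$, taken from outside. The function $j_I$ is continuous on $J$, because each end of $I$ borders an interval $V$ with $V\times J\subset\Om$, and $f$ is uniformly continuous on that box.

For almost every $x'\notin F_n$, $f(\cdot,x')$ is absolutely continuous near $I$. Then $|j_I(x')|$ is at most the sum of its oscillations on the components $V$ of $I\setminus S_n$. Apply Morrey's inequality in a cube of side $|V|$ contained in $V\times J$, and then H\"older's inequality. With $\sigma=(q-N)/(q-1)>d$, we have $\sum_V|V|^\sigma\le c\,t^\sigma$, where $c$ depends also on $q_0$. Therefore
$$
|j_I(x')|\le c\Bigl(\sum_V|V|^\sigma\Bigr)^{1/q'}\|\na f\|_{L^q(U)}\le c\,t^{1-N/q}\|\na f\|_{L^q(U)},
$$
where $U=\Om\cap\bigl(I\times B_{\sqrt Nt}(x')\bigr)$. Such points $x'$ are dense in $J$, and both sides are continuous in $x'$. So the bound holds on all of $J$.

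Integrating in $x'$ and summing over the $2^k$ intervals $I$, we find that
$$
\int_J\sum_I|j_I(x')|\,dx'\le c\,(2^kt)^{1/q'}D_q\longrightarrow0\quad\text{as }k\to\infty.
$$
By Fatou's lemma, for almost every $x'$ we have $\liminf_k\sum_I|j_I(x')|=0$ for all $n$. It follows that, for almost every $x'$,
$$
|f(s_2,x')-f(s_1,x')|\le\int_{s_1}^{s_2}|\partial_1f(s,x')|\,ds
$$
whenever $0<s_1<s_2<1$ lie outside $\bigcup_nS_n$. This is the required absolute continuity.
\end{proof}

\end{document}
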